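\documentclass{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}
\newcommand\NN{\mathbb N}\newcommand\RR{\mathbb R}
\newcommand\cO{\mathcal O}
\newcommand\fp{\mathfrak p}\newcommand\fm{\mathfrak m}
\newcommand\fq{\mathfrak q}\newcommand\fr{\mathfrak r}
\newcommand\fn{\mathfrak n}
\newcommand{\infroot}[1]{\sqrt[\infty]{#1}}
\newcommand{\step}[1]{\smallskip\emph{Step #1.}}
\DeclareMathOperator{\spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\depth}{depth}
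\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Parabolic bundles and miracle flatness]{Parabolic vector bundles and miracle flatness\\ on infinite root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the parabolic sheaves that are locally free on the infinite root stack of a logarithmic scheme, answering a question of Talpo and Vistoli. On a log regular scheme, in any characteristic, they are the ones with maximal Cohen--Macaulay pieces and rational jumps along the boundary; finite presentation is automatic. We deduce a miracle flatness theorem over bases with arbitrary toric singularities. We also give criteria on central fibers of semistable degenerations, and on arbitrary fine saturated logarithmic schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Parabolic sheaves and root stacks}
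Let $X$ be a fine saturated logarithmic scheme. Extracting roots of all orders of its logarithmic structure produces the infinite root stack $\infroot X=\varprojlim_n\sqrt[n]X$. Talpo and Vistoli \cite{TV}, building on \cite{BV}, identified the quasi-coherent sheaves on $\infroot X$ with parabolic sheaves with rational weights. Given a chart $P\to\cO_X$, a parabolic sheaf $E$ is a periodic diagram of ordinary sheaves $E_a$ on $X$, indexed by $a\in P^{\rm gp}\otimes\QQ$. We call the $E_a$ the \emph{pieces} of $E$.

\subsubsection*{The problem of vector bundles}
Which diagrams correspond to vector bundles? For a regular scheme with a simple normal crossings divisor, Borne showed that they are those with locally free pieces \cite[Proposition~2]{Borne}; these are the locally abelian parabolic bundles of \cite{IS}. On a general logarithmic scheme this criterion fails in both directions, and the problem is left open in \cite[Remark~7.8]{TV}.

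The basic case is that of Kato's log regular schemes, which have toric singularities and may be of mixed characteristic. If the cones are simplicial, then locally there is a cofinal system of regular root stacks, and one can use the Auslander--Buchsbaum formula. Otherwise every finite root stack is singular, the maps between them need not be flat, and the structure sheaf of the limit need not be coherent \cite[Example~4.17]{TV}. We show that the limit nevertheless retains a characteristic property of regular schemes.

\subsubsection*{The Cohen--Macaulay criterion}
Our main result is Theorem~\ref{thm:main}:
\begin{quote}
\emph{A parabolic sheaf on a log regular scheme is a vector bundle on the infinite root stack if and only if its pieces are maximal Cohen--Macaulay and it has rational jumps along the boundary.}
\end{quote}
The condition on jumps concerns only the generic points of the boundary, and every finitely presented sheaf satisfies it. So a finitely presented parabolic sheaf is locally free exactly when its pieces are maximal Cohen--Macaulay. The theorem is also a finiteness statement. Sheaves defined by filtrations along the boundary divisors are in general not finitely generated on $\infroot X$ (Example~\ref{ex:conifold}), and a depth condition forces them to be.

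The criterion can be tested on a single finite root stack, whose order is independent of the rank of the sheaf and of the characteristic (Theorem~\ref{thm:local}). This gives a splitting theorem for reflexive modules over log regular rings, and a Horrocks criterion on every polarized toric variety (Corollaries~\ref{cor:modules} and~\ref{cor:horrocks}).

\subsubsection*{Miracle flatness over toric singularities}
An equidimensional morphism from a Cohen--Macaulay scheme to a regular scheme is flat. Theorem~\ref{thm:flat} extends this to log regular bases: after pulling back to a fixed root stack of the base and taking a reflexive hull, the total space is Cohen--Macaulay if and only if the family is flat with Cohen--Macaulay fibers. No blowup of the base is involved. In characteristic~$0$, log canonical families over toroidal bases that are equidimensional, and klt over the interior, satisfy the hypothesis (Corollary~\ref{cor:lc}).

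\subsubsection*{Other logarithmic schemes}
Talpo and Vistoli proposed the central fiber of the infinite root stack of a degeneration as a replacement for the logarithmic central fiber. Its underlying scheme is typically reducible. We prove that the Cohen--Macaulay criterion still holds there for finitely presented sheaves (Theorem~\ref{thm:central}). On an arbitrary logarithmic scheme no condition on the individual pieces can work (Example~\ref{ex:point}). Theorem~\ref{thm:general} gives an elementary criterion in that generality, which also involves the maps between the pieces.

\subsubsection*{The method, and earlier work}
The proof of the main theorem has three steps. First, there is a monomial $x^c$, depending only on $P$ and the dimension, whose action on any maximal Cohen--Macaulay module factors through a free module. Second, the $n$-th root cover has the same monoid as $X$, so there one can use $x^{c/n}$. Third, the error $c/n$ enters only through a system of linear inequalities with bounded denominators, so for large $n$ it can be replaced by $0$.

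The first step rests on the noncommutative resolutions of toric rings of \v Spenko and Van den Bergh \cite{SVdB}, in the form given by Faber, Muller and Smith \cite{FMS}. The idea of obtaining annihilators of cohomology from such a resolution is due to Iyengar and Takahashi \cite{IT}. The second step is modeled on the use of test elements in tight closure \cite{HH}.

The closest earlier results are the Frobenius tests for freeness that go back to Koh and Lee \cite{KL}; see also \cite{CSY}. These concern ordinary pullbacks, and start from a finite presentation. We borrow their argument for Theorem~\ref{thm:central}. It does not apply to reflexive pullbacks, for which no finite presentation on $\infroot X$ is available in advance. In rank one, Corollary~\ref{cor:modules} is related to the finiteness of Cohen--Macaulay divisor classes of toric rings \cite{BG}. Lodh \cite{Lodh} has a different logarithmic form of miracle flatness, which deduces log flatness from logarithmic hypotheses on the source.

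\subsection*{Description of content}
Section~\ref{sec:prelim} translates the problem into graded algebra and recalls what we need about log regular rings. Section~\ref{sec:main} states the main theorem, develops the tools, and then gives the proofs and the first consequences. Section~\ref{sec:flat} treats flatness of morphisms. Section~\ref{sec:other} deals with central fibers and with arbitrary logarithmic schemes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Throughout, $P$ is a sharp fine saturated monoid, $P^+=P\smallsetminus\{0\}$, and $M=P^{\rm gp}$ has rank $r$. We write $P_\QQ\subseteq M_\QQ$ for the rational cone spanned by $P$, and $a\le b$ if $b-a\in P_\QQ$. The facets of $P_\QQ$ are cut out by surjective homomorphisms $v_1,\dots,v_s\colon M\to\ZZ$, normalized so that
\[
P_\QQ=\{a\in M_\QQ\mid v_i(a)\ge0\text{ for all }i\}.
\]
We abbreviate ``maximal Cohen--Macaulay'' to MCM. An MCM module is finitely generated, and may be zero. Locally free sheaves have finite rank.

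\subsection{Local models}\label{sec:models}
A \emph{local model} is a local ring $(R,\fm)$ with a multiplicative homomorphism $P\to R$, written $p\mapsto x^p$, that sends $P^+$ into $\fm$. Let $I\subseteq R$ be the ideal generated by the image of $P^+$, and set
\[
R_n=R\otimes_{\ZZ[P]}\ZZ[\tfrac1nP],\qquad A=R\otimes_{\ZZ[P]}\ZZ[P_\QQ].
\]
The ring $A$ is graded by $M_\QQ/M$, and $R_n$ is the sum of its components with degree in $\frac1nM/M$. Each $R_n$ is finite over $R$ and local, so $A$ is local.

By \cite[Corollary~3.13 and Theorem~7.3]{TV}, quasi-coherent sheaves on $\infroot{\spec R}$, parabolic sheaves $E$ on $\spec R$, and graded $A$-modules $F$ are equivalent notions. The piece $E_a$ is the component $F_{[a]}$, and for $a\le b$ the transition map $E_a\to E_b$ is multiplication by $x^{b-a}$. We use both languages, and set
\[
F_n=\bigoplus_{[a]\in\frac1nM/M}F_{[a]},
\]
which is an $R_n$-module. Shifts are defined by $A(a)_{[b]}=A_{[a+b]}$.

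Over a local ring a finite projective module is free, and a basis can be extracted from any generating set. Hence $E$ is locally free on the infinite root stack if and only if $F$ is a finite projective $A$-module, if and only if $F\simeq A(a_1)\oplus\dots\oplus A(a_l)$.

\subsection{Log regular rings}\label{sec:logreg}
A local model is \emph{log regular} if $R$ is noetherian, $R/I$ is regular, and $\dim R=\dim R/I+r$. A locally noetherian fine saturated logarithmic scheme is log regular if its local models are. Its \emph{boundary} is the locus where the logarithmic structure is nontrivial. We use the following facts about a log regular local model.

\begin{enumerate}[\upshape(a)]
\item $R$ is a normal Cohen--Macaulay domain \cite[(4.1)]{Kato}. Call its fraction field $K$.
\item The completion of $R$ is, compatibly with $P$, either $C[[P\oplus\NN^l]]$ with $C$ a field of characteristic $0$, or $C[[P\oplus\NN^l]]/(\theta)$ with $C$ a Cohen ring and $\theta$ a series whose constant term is the residue characteristic \cite[(3.2)]{Kato}.
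\item The components of the boundary are given by the height one primes $\fp_i=(x^p\mid v_i(p)>0)$. Their valuations $\nu_i$ satisfy $\nu_i(x^u)=v_i(u)$ for $u\in M$ \cite{Kato,Ishiro}.
\item The ideal $\omega$ generated by the interior $P^\circ$ of $P$ is a canonical module \cite[Theorem~4.1 and Remark~4.2]{Ishiro}.
\end{enumerate}

The quotient of $R_n$ by the ideal generated by $\frac1nP^+$ is $R/I$, and $\dim R_n=\dim R$. So \emph{$R_n$ is again log regular, with monoid $\frac1nP\simeq P$}. In particular the pieces of $A$, being summands of the rings $R_n$, are MCM over $R$.

A \emph{monomial module} is a $\ZZ[P]$-module $\ZZ[J]$, where $J\subseteq M$ is a nonempty finite union of translates of $P$. We view $\ZZ$ as the module $\ZZ[P]/\ZZ[P^+]$.

\begin{lemma}\label{lem:tor}
Let $R$ be log regular. If $L$ is $\ZZ$ or a monomial module, then $\Tor_i^{\ZZ[P]}(R,L)=0$ for $i>0$. For a monomial module, the natural map $R\otimes_{\ZZ[P]}L\to K$ is injective.
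\end{lemma}

\begin{proof}
After translating, it is enough to show that $\Tor_i^{\ZZ[P]}(R,\ZZ[P]/\ZZ[J])=0$ for $i>0$ and every ideal $J\subseteq P$. We may assume that $R$ is complete. The ring $T=C[[P\oplus\NN^l]]$ in (b) is flat over $\ZZ[P]$, which settles the first case of (b). In the second case we must show that $\theta$ is a nonzerodivisor on $T/JT$. This module consists of the series with no terms in $J\oplus\NN^l$. Multiplication by $\theta$ multiplies the coefficient of a minimal term by the constant term of $\theta$, which is a nonzerodivisor in $C$.
\end{proof}

\section{Parabolic bundles on log regular schemes}\label{sec:main}

We begin with the statements. They are proved in \ref{sec:proofs}, after two preparatory subsections.

Let $X$ be log regular. At a geometric generic point $\xi$ of the boundary the characteristic monoid is $\NN$, so the stalks of the pieces of a parabolic sheaf are indexed by $\QQ$.

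\begin{definition}
A parabolic sheaf $E$ has \emph{denominator $m$} at $\xi$ if the map $E_{\lfloor ma\rfloor/m,\xi}\to E_{a,\xi}$ is an isomorphism for all $a\in\QQ$. It has \emph{rational jumps} if it has a denominator at every such $\xi$.
\end{definition}

Finitely presented parabolic sheaves have coherent pieces and rational jumps, by \cite[Theorem~7.7]{TV}.

\begin{theorem}\label{thm:main}
A parabolic sheaf $E$ on a log regular scheme $X$ is locally free on $\infroot X$ if and only if it has rational jumps and all its pieces are coherent and MCM.

In particular, a finitely presented parabolic sheaf is locally free if and only if its pieces are MCM.
\end{theorem}

Here the pieces are taken over all \'etale open subsets of $X$. The theorem follows from a more precise local result.

\begin{theorem}\label{thm:local}
For every $P$ and $d$ there is an integer $N=N(P,d)$ with the following property. Let $R$ be a log regular local model with monoid $P$ and dimension at most $d$. Let $F$ be a graded $A$-module with finite reflexive pieces, and with denominator $m$ at every $\fp_i$. If $F_n$ is MCM for one multiple $n$ of $m$ with $n\ge Nm$, then $F$ is free of finite rank.
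\end{theorem}

\begin{example}
The condition on jumps is needed. If $R$ is a discrete valuation ring and $P=\NN$, the maximal ideal of $A$ has free pieces, and is not finitely generated.
\end{example}

\begin{example}\label{ex:conifold}
Let $R$ be the three-dimensional toric node, so that $s=4$ and $v_1+v_3=v_2+v_4$. Let $F\subseteq A$ be generated by the $x^q$ with $v_1(q)\ge1$. Its pieces are reflexive, it has denominator $1$, and $E_0=\fp_1$ is MCM. However, $F$ is not finitely generated, since all the exponents $q\in P_\QQ$ with $v_1(q)=1$ and $v_3(q)=0$ are minimal. Accordingly, some piece is not MCM: if $(v_i(a))_i=(\frac12,1,\frac12,0)$, then $E_a\simeq\fp_1^{(2)}$ has depth $2$.
\end{example}

\subsection{A uniform annihilator}

\begin{proposition}\label{prop:ann}
For every $P$ and $d$ there is $c\in P$ with the following property. If $R$ is a log regular local model with monoid $P$ and dimension at most $d$, and $W$ is an MCM $R$-module, then $x^c\colon W\to W$ factors through a finite free module.
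\end{proposition}

\begin{proof}
Up to translation by $M$, there are finitely many sets of the form $M\cap(a+P_\RR)$ with $a\in M_\RR$. Choose representatives $J_1=P,J_2,\dots,J_t$, and form the matrix algebra
\[
\Lambda=\bigoplus_{j,k}\ZZ[H_{jk}],\qquad H_{jk}=\{u\in M\mid u+J_k\subseteq J_j\}.
\]
Its entries are monomial modules, and $H_{jj}=P$. For a field $\kappa$ we have $\Lambda\otimes\kappa=\End_{\kappa[P]}\bigl(\bigoplus_j\kappa[J_j]\bigr)$. The main theorem of \cite{FMS} says that this algebra has global dimension $r$. We first transfer this to $R$.

\step{1: the radical}
Let $\fr\subseteq\Lambda$ be spanned by all the basis monomials except the diagonal idempotents $e_1,\dots,e_t$. Suppose that the product of $u\in H_{jk}$ and $u'\in H_{kj}$ is $e_j$. Then $u'=-u$ and $J_j=u+J_k$, so $j=k$, and $u=0$ because $P$ is sharp. Hence $\fr$ is a two-sided ideal, and $\Lambda/\fr=\ZZ^t$.

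The ideal $\fr$ is nilpotent modulo $P^+\Lambda$. Indeed, $\Lambda/P^+\Lambda$ has a finite basis of monomials. In a sufficiently long nonzero product of monomials of $\fr$, two initial segments would coincide. The product of the factors between them would be some $e_j$, which is not in $\fr$.

\step{2: $\Lambda/\fr$ has projective dimension at most $r$}
Let $\Omega$ be the $r$-th syzygy in a resolution of $\Lambda/\fr$ by finite projective $\Lambda$-modules. All the modules involved are flat over $\ZZ$. So for every prime number $\ell$ the resolution stays exact modulo $\ell$, and $\Omega/\ell$ is projective over $\Lambda/\ell$. A simple $\Lambda$-module $S$ is killed by a maximal ideal of $\ZZ[P]$, hence by some $\ell$. Therefore
\[
\Ext^1_\Lambda(\Omega,S)=\Ext^1_{\Lambda/\ell}(\Omega/\ell,S)=0.
\]
Since $\Lambda$ is finite over the noetherian ring $\ZZ[P]$, this implies that $\Omega$ is projective.

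\step{3: $\Lambda_R=\Lambda\otimes_{\ZZ[P]}R$ has global dimension at most $d$}
By Lemma~\ref{lem:tor}, the finite resolution of Step~2 stays exact after tensoring with $R$. So $(R/I)^t$ has projective dimension at most $r$ over $\Lambda_R$. Dividing by a regular system of parameters of $R/I$, we find that $(R/\fm)^t$ has projective dimension at most $r+\dim R/I\le d$. By Step~1, this module is the quotient of $\Lambda_R$ by its Jacobson radical. For a finite algebra over a noetherian local ring, the projective dimension of this quotient is the global dimension.

\step{4: two resolutions}
Let $W'$ be a finite $R$-module. Take a projective resolution of $\Lambda_Re_1\otimes_RW'$ of length $d$ and multiply it by $e_1$. Since $e_1\Lambda_Re_1=R$, we get an exact sequence
\begin{equation}\label{eq:res}
0\to C_d\to\dots\to C_0\to W'\to0,
\end{equation}
where each $C_i$ is a summand of a finite sum of modules $R\otimes\ZZ[H_{1k}]$.

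On the other hand, an MCM module embeds in a finite sum of copies of $\omega$ with MCM cokernel, by canonical duality \cite[Theorem~3.3.10]{BH}. So for $W$ as in the statement there is an exact sequence
\begin{equation}\label{eq:cores}
0\to W\to\omega^{b_1}\to\dots\to\omega^{b_d}\to W'\to0.
\end{equation}
Here $\omega=R\otimes\ZZ[P^\circ]$, by Lemma~\ref{lem:tor}.

\step{5: conclusion}
Given a monomial module $\ZZ[J]$, choose $u\in M$ with $J\subseteq u+P$, and choose $u'\in J$. Then $u'-u\in P$, and multiplication by $x^{u'-u}$ factors as
\[
\ZZ[J]\xrightarrow{x^{-u}}\ZZ[P]\xrightarrow{x^{u'}}\ZZ[J].
\]
Let $c_0$ be the sum of the elements $u'-u$ obtained for $J=H_{11},\dots,H_{1t},P^\circ$. It depends only on $P$. The element $z=x^{c_0}$ kills $\Ext^i_R(C,-)$ for $i>0$, whenever $C$ is one of the $C_j$ or a sum of copies of $\omega$.

If $0\to L'\to C\to L''\to0$ is exact with such a $C$, and $i>0$, consider the exact sequence
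\[
\Ext^i(C,-)\to\Ext^i(L',-)\to\Ext^{i+1}(L'',-)\to\Ext^{i+1}(C,-).
\]
If $z^j$ kills one of the two middle terms, then $z^{j+1}$ kills the other. Thus \eqref{eq:res} shows that $z^{d+1}$ kills $\Ext^{d+1}(W',-)$, and \eqref{eq:cores} shows that $z^{2d+1}$ kills $\Ext^1(W,-)$. Applied to the class of a surjection from a finite free module onto $W$, this gives the factorization, with $c=(2d+1)c_0$.
\end{proof}

\subsection{Filtrations along the boundary}\label{sec:filtrations}
Let $R$ be a log regular local model, and let $F$ be a graded $A$-module with finite reflexive pieces. The transition maps become isomorphisms after inverting the $x^p$. So we can regard all the pieces as $R$-submodules of one finite-dimensional $K$-vector space $V$, in such a way that
\[
E_a\subseteq E_b\quad\text{for }a\le b,\qquad E_{a+u}=x^{-u}E_a\quad\text{for }u\in M.
\]
Each $E_a$ is the intersection of its localizations at the height one primes. At a height one prime different from the $\fp_i$, the localization is independent of $a$.

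At $\fp_i$, the localization is an increasing function of $v_i(a)$. To see this, let $q\in P$ satisfy $v_i(q)=0$. Then $x^q$ is a unit at $\fp_i$, so $(E_{b+q})_{\fp_i}=(E_b)_{\fp_i}$. If $v_i(a)\le v_i(b)$, we have $a\le b+q$ for a suitable such $q$, far inside the facet.

Thus $F$ has denominator $m$ at $\fp_i$ if and only if $(E_a)_{\fp_i}$ depends only on $\lfloor mv_i(a)\rfloor$. In this case each nonzero $w\in V$ has a \emph{level} $\lambda_i(w)\in\frac1m\ZZ$, characterized by
\begin{equation}\label{eq:level}
w\in(E_a)_{\fp_i}\iff v_i(a)\ge\lambda_i(w).
\end{equation}

For $F=A$ we have $V=K$. The piece of index $a$ is the fractional ideal $O_a$ generated by the $x^u$ with $u+a\in P_\QQ$, and
\begin{equation}\label{eq:O}
(O_a)_{\fp_i}=\{h\in K\mid\nu_i(h)+v_i(a)\ge0\}.
\end{equation}
The action of $A$ on $F$ becomes scalar multiplication $O_a\times E_b\to E_{a+b}$. Hence a vector $e\in E_a$ defines a graded map $A(-a)\to F$. A linear form $g\colon V\to K$ defines a graded map $F\to A(-a)$, provided that $g(E_b)\subseteq O_{b-a}$ for all $b\in M_\QQ$.

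The next lemma will remove the error term.

\begin{lemma}\label{lem:round}
There is a rational number $\epsilon>0$, depending only on $P$, with the following property. Let $l_i,u_i\in\frac1m\ZZ$ for $1\le i\le s$. If some $a\in M_\QQ$ satisfies
\[
l_i\le v_i(a)\le u_i+\epsilon/m\quad\text{for all }i,
\]
then some $a'\in M_\QQ$ satisfies $l_i\le v_i(a')\le u_i$ for all $i$.
\end{lemma}

\begin{proof}
By scaling we may assume that $m=1$. The pairs $(l,u)\in\QQ^{2s}$ for which the second system is solvable form a rational polyhedral cone, being the projection of one. This cone is defined by finitely many inequalities $\phi_k\ge0$, where the linear forms $\phi_k$ have integer coefficients. Choose $\epsilon$ so that $|\phi_k(0,(\epsilon,\dots,\epsilon))|<1$ for all $k$. If the first system is solvable, then each $\phi_k(l,u)$ is an integer greater than $-1$.
\end{proof}

\subsection{Proofs}\label{sec:proofs}

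\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $c$ from Proposition~\ref{prop:ann} and $\epsilon$ from Lemma~\ref{lem:round}. Let $N$ be a positive integer with $v_i(c)\le N\epsilon$ for all $i$.

\step{1: an approximate splitting}
The ring $R_n$ is log regular with monoid $\frac1nP\simeq P$, and has dimension at most $d$. By Proposition~\ref{prop:ann} there are finitely many $e_j\in F_n$ and $g_j\in\Hom_{R_n}(F_n,R_n)$ such that
\[
x^{c/n}w=\sum_jg_j(w)e_j\quad\text{for all }w\in F_n.
\]
Split the $e_j$ and $g_j$ into homogeneous components, and keep only the terms of total degree $[c/n]$. We may then assume that $e_j$ and $g_j$ are nonzero and homogeneous, of degrees $[a_j]$ and $[c/n-a_j]$, with $a_j\in\frac1nM$.

In the language of \ref{sec:filtrations}, $e_j$ is a vector in $E_{a_j}\subseteq V$. The map $g_j$ commutes with the transition maps between pieces with index in $\frac1nM$. It therefore defines a linear form on $V$, with
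\begin{equation}\label{eq:approx}
g_j(E_b)\subseteq O_{b-a_j+c/n}\quad\text{for all }b\in\tfrac1nM.
\end{equation}
Multiplication by $x^{c/n}$ is the inclusion $E_b\subseteq E_{b+c/n}$, so
\begin{equation}\label{eq:id}
w=\sum_jg_j(w)e_j\quad\text{for all }w\in V.
\end{equation}

\step{2: adjusting the weights}
Fix $j$ and drop it from the notation. We claim that there is $a'\in M_\QQ$ such that
\begin{equation}\label{eq:exact}
e\in E_{a'}\quad\text{and}\quad g(E_b)\subseteq O_{b-a'}\ \text{ for all }b\in M_\QQ.
\end{equation}
Since the modules $E_{a'}$ and $O_{b-a'}$ are reflexive, this can be checked at height one primes. Away from the $\fp_i$ the conditions do not depend on the indices, and they hold by Step~1. Set
\[
l_i=\lambda_i(e),\qquad u_i=\inf\{\nu_i(g(w))+\lambda_i(w)\mid w\in V,\ g(w)\ne0\}.
\]
By \eqref{eq:level} and \eqref{eq:O}, condition \eqref{eq:exact} holds at $\fp_i$ if and only if $l_i\le v_i(a')\le u_i$.

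Let $w\in V$ with $g(w)\neq 0$. Since $m\mid n$ and $v_i(M)=\ZZ$, there is $b\in\frac1nM$ with $v_i(b)=\lambda_i(w)$. Localizing \eqref{eq:approx} at $\fp_i$ gives
\[
\nu_i(g(w))+\lambda_i(w)\ge v_i(a)-v_i(c)/n.
\]
So $u_i$ is finite, and lies in $\frac1m\ZZ$. As $e\in E_a$ and $n\ge Nm$, we obtain
\[
l_i\le v_i(a)\le u_i+v_i(c)/n\le u_i+\epsilon/m.
\]
Lemma~\ref{lem:round} now provides $a'$.

\step{3: conclusion}
By \eqref{eq:exact}, the $g_j$ and the $e_j$ define graded homomorphisms
\[
F\longrightarrow\bigoplus_jA(-a'_j)\longrightarrow F.
\]
Their composite is the identity, by \eqref{eq:id}. So $F$ is a finite projective module over the local ring $A$, and is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A locally free sheaf is finitely presented, so it has coherent pieces and rational jumps. On each local model it is a sum of shifts of $A$, whose pieces are MCM.

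Conversely, assume the two conditions. Working \'etale locally around a point $x$, we may assume that $X$ is affine and integral, with a chart that makes $R=\cO_{X,x}$ a local model. An MCM module over the normal ring $R$ is reflexive, and the finitely many $\fp_i$ have a common denominator. By Theorem~\ref{thm:local}, the restriction of $E$ to $\spec R$ has a finite homogeneous basis.

After shrinking $X$, this basis extends to a map $\phi\colon L\to E$, where $L$ is a finite sum of shifts of the structure sheaf. Shrinking again, we may assume that $\phi_0\colon L_0\to E_0$ is an isomorphism, and that every component of the boundary contains $x$. Off the boundary, every $\phi_a$ is identified with $\phi_0$. The generic points of the boundary lie in $\spec R$. So each $\phi_a$ is a map of reflexive sheaves that is an isomorphism in codimension one, and is therefore an isomorphism.
\end{proof}

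\subsection{Splitting criteria and depth}
For a finite module $W$ over a log regular local model, let $W^{[n]}$ be the reflexive hull of $W\otimes_RR_n$. The hull is the same over $R$ and over $R_n$. Let $h(P)$ be the index of $M$ in the lattice
\[
M'=\{a\in M_\QQ\mid v_i(a)\in\ZZ\text{ for all }i\}.
\]
For $a\in M'$, the module $O_a$ is the divisorial ideal of a $\QQ$-Cartier Weil divisor.

\begin{corollary}\label{cor:modules}
Let $R$ be a log regular local model of dimension at most $d$, and let $W$ be a finite reflexive $R$-module. If $W^{[n]}$ is MCM for one $n\ge N(P,d)$, then $W\simeq\bigoplus_jO_{a_j}$ with $a_j\in M'$. Moreover, $W^{[n']}$ is free over $R_{n'}$ for every multiple $n'$ of $h(P)$.
\end{corollary}

\begin{proof}
The reflexive hulls of the modules $W\otimes O_a$ are the pieces of a graded $A$-module $F$. It has denominator $1$, and $F_n=W^{[n]}$. By Theorem~\ref{thm:local}, $F\simeq\bigoplus_jA(a_j)$. Each summand has denominator $1$, so $a_j\in M'$ by \eqref{eq:O}. If $h(P)\mid n'$, then $a_j\in\frac1{n'}M$, and $F_{n'}$ is free.
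\end{proof}

\begin{corollary}\label{cor:horrocks}
Let $Z$ be a projective normal toric variety of positive dimension over a field $k$, with an ample line bundle $L$. Let $\phi_n\colon Z\to Z$ extend the $n$-th power map of the torus. There is an integer $N$ with the following property. If $G$ is a reflexive sheaf on $Z$, and for one $n\ge N$ we have
\[
H^i\bigl(Z,(\phi_n^*G)^{**}\otimes L^j\bigr)=0\quad\text{for }0<i<\dim Z\text{ and }j\in\ZZ,
\]
then $G$ is a direct sum of sheaves $\cO_Z(D)$, where each Weil divisor $D$ is $\QQ$-linearly equivalent to a rational multiple of $L$.
\end{corollary}

\begin{proof}
The section ring of $L$ is a normal toric ring $k[P]$. Set $W=\bigoplus_jH^0(G\otimes L^j)$. The map of cones given by $k[P]\subseteq k[\frac1nP]\simeq k[P]$ covers $\phi_n$, so the hypothesis says that $W^{[n]}$ is MCM at the vertex. By Corollary~\ref{cor:modules}, at the vertex $W$ is a sum of localizations of graded rank one reflexive modules $C$ of the required type.

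For such a $C$, the image of the graded pairing $\Hom(W,C)\otimes\Hom(C,W)\to k[P]$ is not contained in the irrelevant ideal. So some pair of homogeneous maps composes to $1$, and a shift of $C$ is a graded summand of $W$. We conclude by induction on the rank, using the Krull--Schmidt theorem over the completed local ring.
\end{proof}

Proposition~\ref{prop:ann} also yields an Auslander--Buchsbaum formula. Call an $A$-module \emph{negligible} if it is killed by $x^q$ for every $q$ in the interior of $P_\QQ$. We prove the formula only modulo negligible modules.

\begin{proposition}
Let $R$ be a log regular local model of dimension $d$, and let $F\ne0$ be a finitely presented graded $A$-module. The largest $i$ such that $\Tor_i^A(F,G)$ is not negligible for some $A$-module $G$ is $d-\min_a\depth E_a$.
\end{proposition}

\begin{proof}
Call this number $j$. The $j$-th syzygy of $F_n$ over $R_n$ is MCM, so $x^{c/n}$ kills $\Tor_i^{R_n}(F_n,G)$ for $i>j$. An interior point $q$ satisfies $q\ge c/n$ for large $n$. Hence $\Tor_i^A(F,G)=\colim_n\Tor_i^{R_n}(F_n,G)$ is negligible for $i>j$.

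Let $z$ be a system of parameters of $R$. It is a regular sequence on $A$, so the pieces of $\Tor_j^A(F,A/zA)$ are the Koszul homology groups $H_j(z;E_a)$. One of them is nonzero. For fixed $a$ and small $q\in P_\QQ$, the map $E_a\to E_{a+q}$ is an isomorphism: this holds for shifts of $A$, and passes to cokernels. So $\Tor_j^A(F,A/zA)$ is not negligible.
\end{proof}

\section{Flatness over a log regular base}\label{sec:flat}

Let $X$ be log regular, and let $X^\circ\subseteq X$ be the open subset where the characteristic monoid has rank at most one. It is regular, and its complement has codimension at least two. For a morphism $Y\to X$, let $j$ be the inclusion of the preimage of $X^\circ$ in $Y\times_X\sqrt[n]X$. We define the \emph{hull} $Y^{[n]}$ to be the relative spectrum of $j_*\cO$ over $Y\times_X\sqrt[n]X$.

A morphism of finite type is \emph{equidimensional of relative dimension $e$} if every component of the source dominates a component of the target, and all nonempty fibers have pure dimension $e$.

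\begin{theorem}\label{thm:flat}
Let $X$ be a noetherian log regular scheme of finite dimension, and let $e\ge0$. There is a positive integer $n_0$ with the following property. Let $Y\to X$ be equidimensional of relative dimension $e$, with $Y$ Cohen--Macaulay, and let $n$ be a multiple of $n_0$. Then $Y^{[n]}$ is finite over $Y\times_X\sqrt[n]X$, and the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item The stack $Y^{[n]}$ is Cohen--Macaulay.
\item The morphism $Y^{[n]}\to\sqrt[n]X$ is flat with Cohen--Macaulay fibers.
\end{enumerate}
\end{theorem}

\begin{proof}
Only finitely many characteristic monoids $P$ occur on $X$. Let $n_0$ be a common multiple of the numbers $h(P)$ and $N(P,\dim X+e)$. Since $\sqrt[n]X$ is Cohen--Macaulay, (b) implies (a) once finiteness is known.

Fix $y\in Y$. By \cite[13.3.1]{EGA}, a neighborhood of $y$ has a quasi-finite $X$-morphism to $\mathbb A^e_X$, dominant on each component. With the pulled back logarithmic structure $\mathbb A^e_X$ is log regular, and its $n$-th root stack is flat over $\sqrt[n]X$. After \'etale localization on source and target, the morphism becomes finite \cite[18.12.1]{EGA}. So we may replace $X$ by an affine log regular scheme $X'$ of dimension at most $\dim X+e$, over which $Y$ is finite. We may also assume that $X'$ has a chart that makes its local ring $R$ at the image of $y$ a local model.

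Consider a finite algebra over a normal noetherian domain, all of whose minimal primes lie over $(0)$. By going-down, it is a Cohen--Macaulay ring if and only if it is an MCM module. Thus the direct image $\mathcal W$ of $\cO_Y$ is MCM on $X'$, and locally free on $X'^\circ$.

The scheme $X'_n=X'\times_{\spec\ZZ[P]}\spec\ZZ[\frac1nP]$ is a torsor over $\sqrt[n]{X'}$ under a finite flat group scheme. So the properties in question can be tested after pulling back to it. This pullback of $Y^{[n]}$ is the spectrum of the reflexive hull of the $\cO_{X'}$-module $\mathcal W\otimes\cO_{X'_n}$, which proves finiteness.

Let $W$ be the stalk of $\mathcal W$ over $R$. If (a) holds, the torsion-free finite $R$-algebra $W^{[n]}$ is Cohen--Macaulay, hence MCM. By Corollary~\ref{cor:modules} it is free over $R_n$. This proves flatness at the points over $y$. The fibers of a flat morphism with Cohen--Macaulay source are Cohen--Macaulay.
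\end{proof}

It is not enough that $Y$ itself be Cohen--Macaulay. Over the node of Example~\ref{ex:conifold}, the square-zero extension $R\oplus\fp_1$ is finite and Cohen--Macaulay. None of its hulls is flat, because $\fp_1$ is not $\QQ$-Cartier.

\begin{corollary}\label{cor:lc}
Let $X$ be a log smooth variety over an algebraically closed field of characteristic $0$, with boundary $D$. Let $f\colon Y\to X$ be an equidimensional morphism from a normal variety, and set $B=f^{-1}(D)_{\rm red}$. Suppose that there is an effective $\QQ$-divisor $\Delta$ such that $(Y,B+\Delta)$ is log canonical, and klt outside $B$. Then, for all sufficiently divisible $n$, the normalization of $Y\times_X\sqrt[n]X$ is flat over $\sqrt[n]X$, with Cohen--Macaulay fibers.
\end{corollary}

\begin{proof}
We may assume that $X$ is smooth over an affine toric variety with monoid $P$. Let $X_n$ be the associated root cover, and let $Y_n$ be the normalization of $Y\times_XX_n$. The finite map $Y_n\to Y$ is \'etale outside $B$. So $K_Y+B+\Delta$ pulls back to $K_{Y_n}+B_n+\Delta_n$, where $B_n$ is the reduced preimage of $B$ and $\Delta_n\ge0$. This pair is log canonical, and klt outside $B_n$ \cite[Proposition~5.20]{KM}.

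The divisor $H$ of an interior monomial on $Y_n$ has support $B_n$. Hence $(Y_n,B_n+\Delta_n-\delta H)$ is a klt pair with effective boundary for small rational $\delta>0$. It follows that every $Y_n$ is Cohen--Macaulay \cite[Theorem~5.22]{KM}.

By equidimensionality, each component of $B$ dominates a component of $D$. Choose $m$ divisible by all the corresponding ramification indices. By Abhyankar's lemma, $Y_m\to X_m$ is smooth at the generic points of $B_m$. Over $X_m^\circ$, the scheme $Y_m\times_{X_m}X_{mn}$ is then regular in codimension one. It is also Cohen--Macaulay there, being finite and flat over $Y_m$, so it is normal. The complement of this locus in $Y_{mn}$ has codimension at least two. Therefore $Y_{mn}$ is the pullback to $X_{mn}$ of the hull $Y_m^{[n]}$, and we apply Theorem~\ref{thm:flat} to $Y_m\to X_m$.
\end{proof}

\section{Beyond log regular schemes}\label{sec:other}

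\subsection{Central fibers}
Let $k$ be an algebraically closed field, and let $S$ be the standard logarithmic point over $k$. Consider a fine saturated logarithmic scheme $X$, locally of finite type over $S$, with the following local form. Each closed point has an \'etale neighborhood with a strict smooth $S$-morphism to $\spec k[P]/(x^t)$, sending the point to the origin. Here $t\in P^+$ is the image of $1\in\NN$, and $v_i(t)\le1$ for all $i$. The central fiber of a semistable degeneration is the case $P=\NN^r$, $t=(1,\dots,1)$.

As in the introduction of \cite{TV}, form the stack
\[
\mathcal X_0=\spec k\times_{\infroot S}\infroot X.
\]
The pieces of a sheaf on $\mathcal X_0$ are the direct images on $X$ of its twists by the universal line bundles. Locally they are the components of a graded module.

\begin{theorem}\label{thm:central}
A finitely presented sheaf on $\mathcal X_0$ is locally free if and only if its pieces are MCM on $X$.
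\end{theorem}

\begin{proof}
We work over the local model $R$ at a closed point. Some $v_i(t)$ equals $1$, so $t$ is primitive in $M$. It follows from \ref{sec:models} that sheaves on $\mathcal X_0$ are modules over
\[
B=A/(x^{t/n}\mid n\ge1),
\]
graded by $\Gamma=M_\QQ/(M+\QQ t)$.

A monomial $x^q$ survives in $k[P_\QQ]/(x^{t/n}\mid n\ge1)$ exactly when $v_i(q)=0$ for some $i$ with $v_i(t)=1$. Suppose moreover that $nq=u+\mu t$, with $u\in M$ and $\mu\in\QQ$. Applying this $v_i$ shows that $\mu\in\ZZ$, so $q\in\frac1nP$. Hence the part of $B$ with degrees in the $n$-torsion subgroup $\Gamma[n]$ is
\[
B_n=R\otimes_{k[P]}k[\tfrac1nP]/(x^{t/n}).
\]
This is a Cohen--Macaulay local ring, finite over $R$ and of the same dimension. So the pieces of $B$ are MCM, which proves one implication.

Conversely, let $F$ be finitely presented with MCM pieces, and let $F_n$ be its part with degrees in $\Gamma[n]$. Choose $m$ such that $\Gamma[m]$ contains the degrees of the generators and relations in a finite homogeneous presentation. Then $F_n=F_m\otimes_{B_m}B_n$ and $F=F_n\otimes_{B_n}B$ whenever $m\mid n$.

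We now use the argument of \cite{KL}. Let $y$ lift a regular system of parameters of $R/I$. Let $z$ be a system of parameters of the local ring of $k[P]/(x^t)$ at the origin. Choose a positive integer $l$ with $x^{lp}\in(z)$ for all $p\in P^+$, and set $n=lm$. Transporting $z$ along $P\simeq\frac1nP$ gives a sequence $z'$ in $B_n$, and $\fq=(y,z')$ is a parameter ideal of $B_n$.

The maximal ideal of $B_m$ is generated by $y$ and the elements $x^{p/m}=x^{lp/n}$, so it maps into $\fq$. A minimal presentation of $F_m$ now shows that $F_n/\fq F_n$ is free over $B_n/\fq$. Since $F_n$ is MCM, $\Tor_1^{B_n}(F_n,B_n/\fq)=0$. By Nakayama's lemma $F_n$ is free, and so is $F$.
\end{proof}

For example, every finitely presented torsion-free sheaf on an infinitely twisted nodal curve is a vector bundle. This fails on each twisted curve of finite order.

\subsection{Arbitrary logarithmic schemes}

\begin{example}\label{ex:point}
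On the standard logarithmic point, $A=k[\QQ_{\ge0}]/(x)$. Set $C=A/(x^{1/2})$. All the pieces of $A$ and of $C\oplus C(1/2)$ are one-dimensional, but the second module is not free.
\end{example}

A general criterion must therefore use the transition maps. Local freeness of a finitely presented sheaf can be checked on the local models at geometric points. So let $R$ be any local model, not necessarily noetherian, and set
\[
E_{<a}=\colim_{b<a}E_b,
\]
where the colimit is over the partially ordered set of $b\le a$ with $b\ne a$. There is a natural map $\iota_a\colon E_{<a}\to E_a$.

For $p\in P^+$, periodicity identifies $E_a$ with $E_{a-p}$. Given $e\in E_a$, write $e\langle p\rangle$ for the class in $E_{<a}$ of the corresponding element of $E_{a-p}$. Then $\iota_a(e\langle p\rangle)=x^pe$. So the cokernel of $\iota_a$ is an $R/I$-module, and its kernel contains the elements
\[
\sum_jr_j\,e\langle p_j\rangle,\qquad\text{where }r_j\in R,\ p_j\in P^+\text{ and }\sum_jr_jx^{p_j}=0.
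\]
We call these elements the \emph{trivial relations}.

\begin{theorem}\label{thm:general}
A finitely presented parabolic sheaf $E$ on $\spec R$ is locally free on the infinite root stack if and only if, for every $a\in M_\QQ$, the following hold.
\begin{enumerate}[\upshape(a)]
\item The cokernel of $\iota_a$ is a free $R/I$-module.
\item The kernel of $\iota_a$ is generated by the trivial relations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fn\subseteq\ZZ[P_\QQ]$ be spanned by the $x^q$ with $q\ne0$, and set $A_+=\fn A$, so that $A/A_+=R/I$. The module $\fn$ is the colimit of the principal ideals $(x^q)$, $q>0$, under inclusion. Indeed, the principal ideals containing a given monomial have a smallest member. Hence $E_{<a}$ is the component of degree $[a]$ of $\fn\otimes_{\ZZ[P_\QQ]}F$, and the cokernels of the $\iota_a$ are the components of $F/A_+F$.

The inclusion $\fn\subseteq\ZZ[P_\QQ]$ is an equality in every nonzero degree of $M_\QQ/M$. So the kernel of the surjection $R\otimes_{\ZZ[P]}\fn\to A_+$ lies in degree $0$. It consists of the elements $\sum r_j\otimes x^{p_j}$ with $\sum r_jx^{p_j}=0$. Tensoring with $F$, we see that $(A_+\otimes_AF)_{[a]}$ is the quotient of $E_{<a}$ by the trivial relations. Thus (b) says that $\Tor_1^A(A/A_+,F)=0$.

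Both conditions therefore hold if $F$ is free. Conversely, assume them, and lift a homogeneous basis of $F/A_+F$. By Nakayama's lemma we get a surjection onto $F$ from a finite sum of shifts of $A$. Its kernel $F'$ is finitely generated, and $F'/A_+F'=\Tor_1^A(A/A_+,F)=0$. A second application of Nakayama's lemma gives $F'=0$.
\end{proof}

\end{document}
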